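# Sharp prophet inequalities with several choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler observes independent nonnegative values, picks at most $k$ of them online, and receives the largest pick. Assaf and Samuel-Cahn (2000) introduced the problem of finding the fraction $\Gamma_k$ of the expected maximum that the gambler can guarantee. We determine the two-choice constant exactly: $\Gamma_2=0.7940\ldots$. For large $k$ we prove $1-\Gamma_k=\Theta(k^{-3/(2e)}e^{-k/e})$, closing a gap between exponential and factorial bounds. For random order and for i.i.d. values, we show that the loss is $((e+o(1))\ln\ln k/k)^k$.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent, nonnegative and integrable, with known distributions, and let $X^*=\max_iX_i$. A gambler sees the values in order and decides immediately whether to pick each one. At most $k$ picks are allowed. The reward ALG is the largest picked value, or $0$ if nothing is picked. This is the *Top-1-of-$k$* problem. Put

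$$\Gamma_k=\inf_{n,\,X_1,\dots,X_n}\ \sup_{\text{policies}}\ \frac{\mathbb E\,\mathrm{ALG}}{\mathbb E X^*}.$$

Define $\Gamma_k^{\rm ro}$ in the same way for uniformly random arrival order, and $\Gamma_k^{\rm iid}$ for identically distributed values. The classical prophet inequality says that $\Gamma_1=1/2$.

### Previous results

**Two choices.** Assaf and Samuel-Cahn [2] proved $\Gamma_k\ge k/(k+1)$ and $\Gamma_2\le0.8$. Assaf, Goldstein and Samuel-Cahn [1] proved $\Gamma_2\ge0.731$. The best bounds I know of are Harb's [7]:
$$0.781\le\Gamma_2\le0.7943.$$

**Many choices.** Ezra, Feldman and Nehama [6] proved
$$\frac1{(2k+2)!}\le1-\Gamma_k\le\frac32e^{-k/6}.$$
The upper bound was improved by Harb [7] and then by Har-Peled, Harb and Livanos [8]. The latter bound is $e^{-\xi}$, where $\sum_{j\ge k}\xi^j/j!=1$, which is $\Theta(k^{-1/(2e)}e^{-k/e})$. The matching impossibility result in [8] concerns a weaker oracle model and does not bound $\Gamma_k$.

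**Identical distributions.** Harb [7] proved $1-\Gamma_k^{\rm iid}\le k^{-k/5}$. Bounds of the form $k^{-\Theta(k)}$ for the probability of missing the maximum of i.i.d. values appear in [8].

### New results

For $0<y_0<\dots<y_n=1$ with $n\ge1$, put $P_i=y_0y_1\cdots y_i$ and

$$D(y)=P_n+\sum_{i=1}^n\Big(\frac1{y_{i-1}}-1\Big)P_i,\qquad H(y)=\sum_{i=0}^{n-1}(y_{i+1}-y_i)P_i .$$

**Theorem 1.** We have
$$\Gamma_2=\inf_{n,y}\frac{D(y)}{D(y)+H(y)}=\frac K{K+1},$$
where $K$ is the constant of Lemma 5. Numerically, $0.79401<\Gamma_2<0.79406$.

**Theorem 2.** As $k\to\infty$,
$$1-\Gamma_k=\Theta\big(k^{-3/(2e)}e^{-k/e}\big).$$
Equivalently, the number of choices needed for ratio $1-\varepsilon$ is
$$e\ln(1/\varepsilon)-\tfrac32\ln\ln(1/\varepsilon)+O(1).$$

**Theorem 3.** Both $1-\Gamma_k^{\rm ro}$ and $1-\Gamma_k^{\rm iid}$ are
$$\Big(\frac{(e+o(1))\ln\ln k}{k}\Big)^k .$$

The exact values of $\Gamma_k$ for $k\ge3$ are not determined here.

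### Origin of the ideas

Azar, Biran and Fiat [3] study *minimization* with several choices. Their algorithm fixes the expected number of values that pass a threshold, and then pays one choice per record. Their lower bounds spread the hazard of the optimum over many scales. Skipping a record at any scale is then expensive, because nothing better may follow.

In Section 5.1 we apply their threshold-and-record rule to maximization with a hard budget. Sections 4 and 5 measure the price of a skipped record against the chance that too many records are still to come. Section 3 balances the two risks exactly for $k=2$.

We also use Harb's Poisson representation [7]. Records above a threshold were used for i.i.d. values in [7, 8], and increasing quantile thresholds appear in [2]. Lemma 4, and the use of an instance that makes the gambler indifferent, adapt ideas of Ekbatani, Niazadeh, Nuti and Vondrák [5] from the model with linear cancellation costs.

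Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

## 2. Two Poisson representations

### The hazard coupling

To prove a guarantee, we may assume that the distribution functions $F_i$ are continuous, since the gambler can add arbitrarily small independent noise. Let $F=\prod_iF_i$.

Realize $X_i$ as the largest point of a Poisson process with mass $-\ln F_i(x)$ on $(x,\infty)$, independently for each $i$. The union $\Pi$ of these processes is Poisson, with mass $-\ln F(x)$ on $(x,\infty)$. The $X_i$ are distinct points of $\Pi$, and $X^*$ is its largest point.

Integrating over $x$ shows that a policy has ratio at least $1-\eta$ if
$$\Pr(\mathrm{ALG}\le x<X^*)\le\eta\Pr(X^*>x)\quad\text{for all }x\ge0. \tag{1}$$

### The quantile game

In the *quantile game*, a Poisson process of intensity $dy/y$ on $(0,1)$ is revealed from left to right. An interval $(a,b]$ is empty with probability $a/b$, so the largest point $Y$ is uniform on $(0,1)$. A policy picks at most $k$ points. Let $S$ be its last pick, or $0$ if there is none.

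**Lemma 4.** If a policy satisfies $\Pr(S>y)\ge\gamma(1-y)$ for all $y\in(0,1)$, then $\Gamma_k\ge\gamma$.

*Proof.* The gambler can round values down and erase each value with a small probability. By taking limits, we may therefore assume that each $X_i$ has finite support and $\Pr(X_i=0)>0$.

For each positive support point $a$ of $X_i$, create an item of value $a$. It is *present* with probability $\Pr(X_i=a\mid X_i\le a)$, independently of all other items. The largest present value among the items of $i$, or $0$ if none is present, has the law of $X_i$. We identify it with $X_i$. Fix an ordering of all items by nondecreasing value.

Let $W_j(R,x)$ be the optimal expected reward of a gambler who holds $x$, has $j$ picks left, and sees the items of the variables in $R$ in this order. We claim that for $i\in R$ and $j\ge1$,
$$W_j(R,x)\le\mathbb E\max\{W_j(R\setminus i,x),\ W_{j-1}(R\setminus i,\max(x,X_i))\}. \tag{2}$$

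Reveal the items of $i$ in advance, which can only help. If none is present, the value is $W_j(R\setminus i,x)$. Otherwise let $b$ be the last present item of $i$. All picks up to and including $b$ can be replaced by the single pick $b$ without loss. After $b$, only items of $R\setminus i$ matter. The continuation value is thus at most one of the two terms in (2), which proves the claim.

On the original instance, let the gambler always take the action that attains the maximum in (2). By induction, the expected reward is at least $W_k(\{1,\dots,n\},0)$.

It remains to bound this value. Number the sorted items $1,\dots,m$, with presence probabilities $p_b<1$, and put $q_b=\prod_{b'>b}(1-p_{b'})$. Declare item $b$ present when the quantile process has a point in $(q_{b-1},q_b]$. This gives the correct joint law. Let $v$ equal the value of item $b$ on that interval, and $0$ on $[0,q_0]$.

A gambler facing the sorted items can sample the points in each interval conditionally on the item's presence. The gambler picks the item whenever the quantile policy picks a point in its interval, and so earns $v(S)$. Since $v$ is nondecreasing, $\mathbb Ev(S)\ge\gamma\,\mathbb Ev(Y)=\gamma\,\mathbb EX^*$. ∎

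## 3. Two choices: proof of Theorem 1

A single sequence will produce both the hard instances and the optimal policy.

### 3.1 The sequence

**Lemma 5.** There exist $K\in[3.8548,3.8565]$ and a strictly increasing sequence $y_{-1},y_0,y_1,\ldots\to1$ with $y_{-1}=1/(K+1)$, $y_1=Ky_0^2$, and
$$\frac1{y_{i-1}}-1=\Big(2K+\frac1{y_i}\Big)(y_{i+1}-y_i)+K(1-y_{i+1})^2+(1-y_{i+2})\qquad(i\ge0). \tag{3}$$
Moreover, $0.46<y_0<0.48$, $0.85<y_1<0.86$ and $y_2>0.97$. The gaps $\delta_i=y_i-y_{i-1}$ satisfy $\delta_{i+1}\le0.4\,\delta_i$ for $i\ge1$.

*Proof.* Consider the box of parameters
$$\rho\in[1.8105,1.8107],\qquad x_2\in[0.02321,0.02329],$$
$$r_3\in[0.1348,0.1354],\qquad r_i\in[0.131,0.133]\quad(i\ge4).$$
It is convex, and compact in the product topology. Put $x_i=r_ix_{i-1}$ for $i\ge3$, $y_i=1-x_i$ for $i\ge2$, and
$$K=\frac{\rho^4}{\rho+y_2},\qquad y_{-1}=\frac1{K+1},\qquad y_0=\frac{\rho+y_2}{\rho^3},\qquad y_1=\frac{\rho+y_2}{\rho^2}.$$
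Then $y_1=Ky_0^2$. Also $y_2=Ky_1^2-2Ky_0+y_1/y_0$, which is (3) for $i=0$. Define
$$Z=(2K+1/y_1)(y_2-y_1)+Kx_2^2+x_3+1-1/y_0,$$
$$B_i=(2K+1/y_i)(1-r_{i+1})+Kr_{i+1}^2x_i+r_{i+1}r_{i+2}\qquad(i\ge2).$$
The remaining equations in (3) are
$$Z=0,\qquad x_2=\frac{1/y_1-1}{B_2},\qquad r_i=\frac1{y_{i-1}B_i}\quad(i\ge3). \tag{4}$$

Each of $K$, $y_0$, $y_1$ and $y_2-y_1$ is monotone in $\rho$ and in $y_2$. Substituting endpoints gives the following bounds throughout the box.

| Quantity | Range |
|---|---|
| $K$ | $[3.8548,\ 3.8565]$ |
| $1/y_1$ | $[1.17602,\ 1.17623]$ |
| $Kx_2^2+x_3$ | $[0.005205,\ 0.005246]$ |
| $x_i$, $i\ge3$ | $(0,\ 0.003154]$ |
| $B_2$ | $[7.570,\ 7.579]$ |
| $B_i$, $i\ge3$ | $[7.568,\ 7.593]$ |

The right-hand sides in (4) therefore lie in $[0.02322,0.023281]$ for $x_2$, in $[0.13482,0.13529]$ for $r_3$, and in $[0.1316,0.1326]$ for $r_i$ with $i\ge4$. Each range is inside the corresponding interval of the box.

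On the two faces in the $\rho$ direction we have:

| $\rho$ | $2K+1/y_1$ | $y_2-y_1$ | $1/y_0$ | Consequence |
|---|---|---|---|---|
| $1.8105$ | $<8.8861$ | $<0.126465$ | $>2.12918$ | $Z<-10^{-4}$ |
| $1.8107$ | $>8.8888$ | $>0.126535$ | $<2.12980$ | $Z>10^{-4}$ |

Map $x_2$ and the $r_i$ to their right-hand sides in (4). Map $\rho$ to the point of $[1.8105,1.8107]$ nearest to $\rho-Z$. This is a continuous self-map of the box, so it has a fixed point by the Schauder–Tychonoff theorem. The signs on the two faces force $Z=0$ there, so (4) holds.

The bounds on $y_0,y_1,y_2$ and on $\delta_2/\delta_1$ and $\delta_3/\delta_2$ follow from the ranges above. For $i\ge3$ we have $\delta_{i+1}/\delta_i=r_i(1-r_{i+1})/(1-r_i)<0.16$. ∎

Fix such a sequence, and put $A_i=Ky_{i+1}^2-y_{i+2}$ for $i\ge-1$. Then $A_{-1}=0$ and $A_i\to K-1$. For $i\ge0$, equation (3) rearranges to
$$A_i=\frac1{y_{i-1}}-\frac{y_{i+1}}{y_i}+2Ky_i-K-1. \tag{5}$$
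Combining this with the definition of $A_{i-1}$ gives
$$A_{i-1}-y_iA_i=y_i\Big[K(1-y_i)-\Big(\frac1{y_{i-1}}-1\Big)\Big]. \tag{6}$$

### 3.2 Hard instances

**Lemma 6.** For every finite sequence $0<y_0<\dots<y_n=1$, we have $\Gamma_2\le D/(D+H)$.

*Proof.* Define $v_0,\dots,v_{n+1}$ by $v_1=D$ and $v_{i+1}-v_i=P_i$. Since $D\ge P_n+\sum_{i=1}^n(1/y_i-1)P_i=P_0$, we have $v_0\ge0$. The instance consists of the following variables, in order:

- the constant $v_0$;
- for $j=1,\dots,n$, a variable equal to $v_j$ with probability $p_j=1-y_{j-1}/y_j$, and $0$ otherwise;
- a variable equal to $P_n/\eta$ with probability $\eta$, and $0$ otherwise.

Let $\eta\to0$. Up to an error of $O(\eta)$, the last variable adds $P_n$ to the reward of the prophet and of any gambler with a pick left. The maximum of the other variables is at most $v_i$ with probability $y_i$. Hence
$$\mathbb EX^*\to v_0+\sum_{i<n}P_i(1-y_i)+P_n=D+H,$$
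where we used $P_0-P_n=\sum_{i<n}P_i(1-y_{i+1})$.

*One pick left.* Suppose the gambler has just picked $v_i$. Let $f_j$ be the continuation value after variable $j$ if the last pick is still unused. Then $f_n=v_i+P_n$ and $f_{j-1}=f_j+p_j(v_j-f_j)_+$. Backward induction, using $P_{j-1}=y_{j-1}P_{j-2}$, gives
$$v_j-f_j=y_j(v_{j-1}-v_i)\qquad(i<j\le n).$$
Taking $j=i+1$ shows that $f_i=v_{i+1}$. This also holds for $i=n$. So a first pick of $v_i$ is worth exactly $v_{i+1}$.

*Two picks left.* Define $g_n=P_n$ and $g_{j-1}=(1-p_j)g_j+p_jv_{j+1}$. Then
$$\frac{g_0}{y_0}=P_n+\sum_{j=1}^n\Big(\frac1{y_{j-1}}-\frac1{y_j}\Big)v_{j+1}=\Big(\frac1{y_0}-1\Big)v_1+D,$$
so $g_0=v_1$. If $g_{j-1}\le v_1\le v_{j+1}$, the recursion forces $g_j\le g_{j-1}$. Thus $g_j\le v_1\le v_{j+1}$ for every $j$, and $g$ solves the optimality equations for two remaining picks. The gambler's optimal value therefore tends to $\max(v_1,g_0)=D$. ∎

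Apply Lemma 6 to the truncations $(y_0,\dots,y_{n-1},1)$ of the sequence in Lemma 5. Their values of $D$ and $H$ converge to
$$D_\infty=P_\infty+\sum_{i\ge1}(1/y_{i-1}-1)P_i,\qquad H_\infty=\sum_{i\ge0}P_i(1-y_i)-P_0+P_\infty ,$$
where $P_\infty=\lim P_i$. Multiply (6) by $P_{i-1}$, with $P_{-1}=1$, and sum over $i\ge0$. The left side telescopes, giving
$$-(K-1)P_\infty=K\sum_{i\ge0}P_i(1-y_i)-KP_0-(D_\infty-P_\infty).$$
This says $D_\infty=KH_\infty$. Therefore
$$\Gamma_2\le\inf\frac D{D+H}\le\frac K{K+1}. \tag{7}$$

### 3.3 A matching policy

Let $\varepsilon=y_{-1}=1/(K+1)$. In the quantile game, pick the first point $s>\varepsilon$. Then pick the first point above $\tau(s)$, for a function $\tau(s)>s$ that we now construct.

For $i\ge0$ write
$$I_i=[y_{i-1},y_i],\qquad m_i=\frac{y_{i-1}+y_i}2,\qquad M_i=\int_{I_i}\frac{ds}{s^2}=\frac{\delta_i}{y_{i-1}y_i}.$$
Set
$$\tau(s)=\begin{cases}K\max(s,2\varepsilon)^2,&s\in I_0,\\ \min\{s+\delta_i,\ \max(c_i,\,s+\delta_{i+1})\},&s\in I_i,\ i\ge1,\end{cases}$$
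with constants $c_i\in(y_i,y_{i+1})$ chosen below. Also put $c_0=4K\varepsilon^2$. Lemma 5 gives $0.41<2\varepsilon<y_0<c_0<y_1$.

The function $\tau$ is continuous and nondecreasing. For $i\ge0$ it maps $I_i$ into $I_{i+1}$, and $\tau(y_i)=y_{i+1}$.

**Lemma 7.** The $c_i$ can be chosen so that $\int_\varepsilon^{y_i}\tau(s)s^{-2}\,ds=A_i$ for all $i\ge0$.

*Proof.* For $i=0$ the integral is $Ky_0$, which equals $A_0$ by (5).

For $i\ge1$ put $e_i=A_i-A_{i-1}-m_{i+1}M_i$. The definition of $A_i$ and equation (5) give, respectively,
$$e_i=m_{i+1}(2K\delta_{i+1}-M_i)-\delta_{i+2},\qquad e_{i+1}=2K\delta_{i+1}-M_i-\frac{\delta_{i+2}m_{i+1}}{y_iy_{i+1}}.$$
It follows that
$$e_i=m_{i+1}e_{i+1}+\tfrac14\delta_{i+2}\delta_{i+1}M_{i+1}.$$
We have $e_i\to0$, and both $\delta_i$ and $M_i$ decrease for $i\ge1$. Iterating the last identity gives
$$0\le e_i\le\tfrac14\delta_{i+1}M_i(1-y_{i+1})\le0.01\,\delta_{i+1}M_i .$$
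So the required integral over $I_i$, namely $A_i-A_{i-1}$, equals $(y_i+t\delta_{i+1})M_i$ for some $t\in[0.5,0.51]$.

If $c_i=y_i$, then $\tau(s)-y_i=(s+\delta_{i+1}-y_i)_+$ on $I_i$. The integral of this function against $s^{-2}ds$ is at most
$$\frac{\delta_{i+1}^2}{2y_{i-1}^2}=\frac{\delta_{i+1}}{\delta_i}\cdot\frac{y_i}{2y_{i-1}}\cdot\delta_{i+1}M_i\le0.4\,\delta_{i+1}M_i .$$
If $c_i=y_{i+1}$, the same bound holds for $y_{i+1}-\tau(s)=(y_{i-1}+\delta_{i+1}-s)_+$. These two choices give $t\le0.4$ and $t\ge0.6$. By continuity, an interior $c_i$ gives the required value. ∎

We now verify the hypothesis of Lemma 4 with $\gamma=1-\varepsilon$. For $y\le\varepsilon$ we have $\Pr(S>y)=1-\varepsilon$, which suffices.

Let $y>\varepsilon$. The first pick has density $\varepsilon/s^2$ on $(\varepsilon,1)$. Given a first pick $s\le y$, there is a second pick above $y$ with probability $(\min(\tau(s),y)-\tau(s)y)/y$. Therefore
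$$\Pr(S>y)-(1-\varepsilon)(1-y)=\frac\varepsilon y\Psi(y),$$
where
$$\Psi(y)=\int_\varepsilon^y\frac{\min(\tau(s),y)-\tau(s)y}{s^2}\,ds-(1-y)(Ky-1).$$
We must show $\Psi\ge0$. Lemma 7 and (6) give
$$\Psi(y_i)=A_{i-1}+y_iM_i-y_iA_i-(1-y_i)(Ky_i-1)=0\qquad(i\ge0).$$

Let $\sigma$ be the image of the measure $s^{-2}ds$ under $\tau$. Its only atoms are the $c_i$, and elsewhere it has a density $\sigma'$. Write $\min(\tau,y)=y-(y-\tau)_+$ and differentiate. For $y\notin\{c_0,c_1,\dots\}$ this gives
$$\Psi'(y)=2Ky-\int_\varepsilon^y\frac{\tau(s)}{s^2}\,ds-\frac{\tau(y)}y-\sigma([0,y]).$$
Since $\sigma([0,y_i])=K+1-1/y_{i-1}$, equation (5) shows that $\Psi'(y_i)=0$ for $i\ge0$. Away from the atoms, $\Psi'$ is absolutely continuous, and almost everywhere
$$\Psi''(y)=2K-\tau'(y)/y-\sigma'(y).$$

On $I_0$ we have $\sigma=0$ and $\tau'(y)\le2Ky$. So $\Psi$ is convex there. Its value and slope vanish at $y_0$, so it is nonnegative on $I_0$.

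On $I_i$ with $i\ge1$ we have $\tau'(y)/y\le1/y_0<2.2$. The density $\sigma'$ is at most $1/(2K(2\varepsilon)^3)<2$ on $I_1$, and at most $y_0^{-2}<4.8$ on later intervals. Since $2K>7$, the continuous function $\Psi$ is convex on each of $[y_{i-1},c_{i-1}]$ and $[c_{i-1},y_i]$. Each of these intervals has an endpoint where $\Psi=\Psi'=0$. Hence $\Psi\ge0$ on both.

Lemma 4 now gives $\Gamma_2\ge K/(K+1)$, so equality holds throughout (7). In particular, $K$ is unique.

Finally, $K\ge3.8548$ gives $\Gamma_2>0.79401$. The sequence $(0.47,0.85,0.977,0.997,1)$ has $D=0.918850\ldots$ and $H=0.238310\ldots$, which gives $\Gamma_2<0.79406$. ∎

## 4. Many choices: proof of Theorem 2

### 4.1 Ballot estimates

For $z\ge r$, let $V_r(z)$ be the volume of
$$\{z_1<\dots<z_r<z:\ z_i\ge i\text{ for all }i\},$$
with $V_0=1$. Then $V_r(z)=\int_r^zV_{r-1}$, and induction gives the Abel polynomial
$$V_r(z)=z^{r-1}(z-r)/r!. \tag{8}$$

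Let $T_1<T_2<\cdots$ be a Poisson process of rate $\nu$ on $(0,\infty)$. Put $Q_m(\nu)=\Pr(T_l\le l\text{ for all }l\le m)$.

**Lemma 8.** For $1/e\le\nu\le0.9$ and $m\ge0$,
$$Q_m(\nu)\le C(m+1)^{-3/2}(\nu e^{1-\nu})^m.$$

*Proof.* Since $\nu<1$, there is almost surely a first index $l$ with $T_l>l$. This index equals $r$ exactly when $[0,r]$ contains $r-1$ points and $T_l\le l$ for all $l<r$. By reflection, this event has probability
$$e^{-\nu r}\nu^{r-1}V_{r-1}(r)=\frac{e^{-\nu r}(\nu r)^{r-1}}{r!}\le Cr^{-3/2}(\nu e^{1-\nu})^r.$$
(This is the Borel distribution.) Sum over $r>m$, using $\nu e^{1-\nu}\le0.9e^{0.1}<1$. ∎

For a large integer $N$, define
$$\mu=e^{-1}(N+1)^{3/(2N)},\qquad a_m=(m+1)^{-3/2}(e\mu)^m\quad(0\le m\le N).$$
Then $1/e\le\mu\le0.9$ and $a_N=1$. Bernoulli's inequality $(1+N)^{m/N}\le1+m$ gives $a_m\le1$. Expanding $\mu$ gives
$$\mu N=\frac Ne+\frac3{2e}\ln N+o(1). \tag{9}$$

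### 4.2 The algorithm

Take $N=k$. Choose thresholds with $F(\theta_j)=e^{-\mu(k+1-j)}$ for $1\le j\le k$, and let $\theta_{k+1}=\infty$.

> After $j<k$ picks, pick the next value that exceeds both $\theta_{j+1}$ and all earlier picks.

We verify (1) with $\eta=Ce^{-\mu k}$. If $x<\theta_1$, failure implies $X^*\le\theta_1$. This has probability $e^{-\mu k}$, while $\Pr(X^*>x)\ge1-e^{-\mu}$.

Now let $\theta_j\le x<\theta_{j+1}$, and suppose $\mathrm{ALG}\le x<X^*$. There were at most $j$ picks, since a further pick would exceed $x$. There were at least $j$, since otherwise $X^*$ would have been picked. Also $X^*\le\theta_{j+1}$, again because $X^*$ was not picked.

The $i$th pick lies in $(\theta_i,x]$. So for every $l\le j$, the process $\Pi$ has at least $l$ points in $(\theta_{j+1-l},x]$. This event is independent of the points above $x$. Each interval $(\theta_i,\theta_{i+1})$ has Poisson mass $\mu$, so the event has probability at most
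$$Q_j(\mu)\le Ca_je^{-\mu j}\le Ce^{-\mu j}.$$
Hence
$$\Pr(\mathrm{ALG}\le x<X^*)\le Ce^{-\mu j}\Pr(x<X^*\le\theta_{j+1}).$$
For $j=k$ this is (1). For $j<k$ the right side is at most $Ce^{-\mu k}$, and $\Pr(X^*>x)\ge1-e^{-\mu}$.

By (9), $1-\Gamma_k\le Ck^{-3/(2e)}e^{-k/e}$. The argument remains valid when the arrival order depends on the realized values.

### 4.3 The lower bound

Take $N=k+1$, and define $\mu$ and $a_m$ accordingly. Reveal a Poisson process of rate $\mu$ on $[0,N+1]$ from left to right. A point $z$ has value
$$v(z)=\int_0^z\big[(1+u)^{-3/2}+(N+2-u)^{-3/2}\big]\,du\le4.$$
Every point is thus a record. We show that every policy with $k$ picks loses at least $ce^{-\mu N}$ in expectation, compared with the value of the last point.

This suffices. Cut $[0,N+1]$ into $n$ equal cells, and let $X_i$ be the value of the first point in cell $i$, or $0$ if the cell is empty. These variables are independent, and any policy for them is a policy for the process. Moreover $X^*\le4$, and $X^*$ is within $2(N+1)/n$ of the value of the last point. Letting $n\to\infty$ gives $1-\Gamma_k\ge ce^{-\mu N}$, and (9) then proves the theorem.

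By conditioning on its random seed, we may assume that the policy is deterministic. Let $s_j(z_1,\dots,z_j)\in\{0,1\}$ indicate that it skips the $j$th point. Define
$$\Omega_j=\{z_1<\dots<z_j<N+1:\ z_i\ge i\text{ for all }i\},\qquad d\lambda_j=\mu^j\,dz_1\cdots dz_j.$$
Put $\Delta_j=v(z_j)-v(z_{j-1})$, with $z_0=0$.

If the $j$th point is skipped and turns out to be the last, the policy loses at least $\Delta_j$. The expected loss is therefore at least $e^{-\mu(N+1)}\mathcal L$, where
$$\mathcal L=\sum_{j=1}^N\int_{\Omega_j}s_j\Delta_j\,d\lambda_j .$$
It remains to prove $\mathcal L\ge c$.

Let $R_j(z_j)$ be $\mu^{N-j}$ times the volume of the extensions of $(z_1,\dots,z_j)\in\Omega_j$ to a member of $\Omega_N$. On every sequence in $\Omega_N$, some point is skipped. By (8), Stirling's formula and Hölder's inequality,
$$c\le\frac{\mu^N(N+1)^{N-1}}{N!}=\lambda_N(\Omega_N)\le\sum_j\int_{\Omega_j}s_jR_j\,d\lambda_j\le\mathcal L^{1/5}\mathcal E^{4/5}, \tag{10}$$
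where
$$\mathcal E=\sum_{j=1}^N\int_{\Omega_j}R_j^{5/4}\Delta_j^{-1/4}\,d\lambda_j .$$
This quantity does not depend on the policy. We show $\mathcal E\le C$ using three estimates. Write $z_j=j+x$ with $x\ge0$, and let $d_j=\min(j,N+1-j)$.

**Extensions.** Let $m=N-j\ge1$. Reflecting about the right endpoint turns an extension into points $0<t_1<\dots<t_m<m+1-x$ with $t_l\le l$. At rate $\nu=0.9$, the vector $(T_1,\dots,T_m)$ has density at least $\nu^me^{-\nu(m+1-x)}$ on this set. Lemma 8 gives
$$R_j(j+x)\le(\mu/\nu)^me^{\nu(m+1-x)}Q_m(\nu)\le Ca_{N-j}e^{-0.9x}. \tag{11}$$
The final bound also holds for $j=N$, where $R_N=1$ and $x<1$.

**Value gaps.** For $u\in[z_j-1,z_j]$ we have $1+u\le3j(1+x)$ and $N+2-u\le3(N+1-j)$. Consequently,
$$\Delta_j\ge c\,\big(d_j(1+x)\big)^{-3/2}\min(1,z_j-z_{j-1}). \tag{12}$$

**Prefixes.** By (8) and Stirling's formula, $\mu^rV_r(r+u)\le Ca_r(1+u)e^u$ for $u\ge0$. Fix $z_j=z=j+x$ with $j\ge2$. Integrating $\mu^j\min(1,z_j-z_{j-1})^{-1/4}$ over the earlier points gives
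$$\mu^j\int_{j-1}^z\frac{V_{j-2}(u)\,du}{\min(1,z-u)^{1/4}}\le\mu^j\Big(V_{j-1}(z)+\tfrac43V_{j-2}(z)\Big)\le Ca_j(1+x)e^x. \tag{13}$$
Here we used $a_{j-1},a_{j-2}\le Ca_j$. For $j=1$ the corresponding quantity is $\mu$, since $z_1\ge1$, and the same bound holds.

By (11)–(13) and $a_{N-j}\le1$, the $j$th term of $\mathcal E$ is at most
$$Ca_ja_{N-j}^{5/4}d_j^{3/8}\int_0^\infty(1+x)^{11/8}e^{-x/8}\,dx\le Ca_ja_{N-j}d_j^{3/8}.$$
Finally,
$$a_ja_{N-j}=\Big(\frac{N+1}{(j+1)(N-j+1)}\Big)^{3/2}\le(2/d_j)^{3/2}.$$
Thus $\mathcal E\le C\sum_jd_j^{-9/8}\le C$. By (10), $\mathcal L\ge c$. ∎

## 5. Random order: proof of Theorem 3

Since $\Gamma_k^{\rm ro}\le\Gamma_k^{\rm iid}$, it suffices to give an algorithm for random order and a hard i.i.d. instance.

### 5.1 The algorithm

Let $L=k\ln k$, and choose $\theta$ with $F(\theta)=e^{-L}$. Pick every record above $\theta$ until the picks run out. For $x<\theta$ we have $\Pr(\mathrm{ALG}>x)=1-k^{-k}$, so (1) holds there with $\eta=k^{-k}$.

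For $x\ge\theta$, failure requires $X^*>x$ and at least $k$ records within the subsequence of values in $(\theta,x]$. The length of this subsequence is at most the number $J$ of points of $\Pi$ in $(\theta,x]$. The variable $J$ is Poisson with mean at most $L$, and it is independent of the event $X^*>x$.

The number $R$ of records in a random permutation of length $m$ is a sum of independent Bernoulli variables with means $1,1/2,\dots,1/m$. For an integer $s\ge1$ and $a>0$, it follows that
$$\mathbb Es^R=\binom{m+s-1}m\le\binom{m+s}s\le(1+a)^m(1+1/a)^s.$$
Condition on the Poisson processes, apply Markov's inequality, and use $\mathbb E(1+a)^J\le e^{aL}$. With $a=s/L$ we obtain
$$\Pr(\mathrm{ALG}\le x<X^*)\le s^{-k}\big(e(1+L/s)\big)^s\Pr(X^*>x).$$
Take $s=\lceil k/\ln\ln k\rceil$. Then $(e(1+L/s))^s=e^{(1+o(1))k}$, which gives the upper bound on the loss.

### 5.2 The hard instance

For large $k$, put
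$$g=\lfloor\ln\ln k\rfloor,\quad b=\lceil(k+1)/g\rceil,\quad B=b^2,\quad\Lambda=4be^g,\quad n=\lceil2\Lambda\rceil.$$
Let the $X_i$ be i.i.d. nonnegative integers with
$$\Pr(X_i>l)=(\Lambda/n)e^{-l/B}\qquad(l=0,1,\dots).$$
Then $\mathbb EX^*\le\sum_l\Lambda e^{-l/B}=k^{O(1)}$.

Extend the sequence infinitely. Call a value a record if it is positive and strictly exceeds all earlier values. By memorylessness, each positive integer is a record value independently with probability $p=1-e^{-1/B}$. Given all record values, the wait for the next record from a current maximum $l\ge0$ has mean $(n/\Lambda)e^{l/B}$.

For $1\le h\le g$, let block $h$ consist of the integers in $((h-1)B,hB]$. A block contains exactly $b$ record values with probability
$$\beta=\binom Bbp^b(1-p)^{B-b}.$$
Since $B=b^2$, we have $c/b!\le\beta\le1/b!$.

Let $G$ be the event that each of the $g$ blocks contains exactly $b$ record values and that all these records occur by time $n$. Given the first condition, their expected total waiting time is at most $\sum_{h\le g}b(n/\Lambda)e^h\le n/2$. Markov's inequality gives $\Pr(G)\ge\beta^g/2$.

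Fix a policy. For $j\le gb$, put $h_j=\lceil j/b\rceil$ and $r_j=g-h_j$. Let $E_j$ be the event that the $j$th record occurs by time $n$, lies in block $h_j$, and is skipped. Since $gb>k$, the event $G$ implies some $E_j$. Given $E_j$, each later block still contains exactly $b$ record values independently with probability $\beta$. Hence
$$\beta^g/2\le\sum_j\Pr(E_j)\,\beta^{r_j}. \tag{14}$$

Given $E_j$, the probability that no later value up to time $n$ exceeds $(h_j-1)B$ is at least
$$\big(1-(\Lambda/n)e^{1-h_j}\big)^n\ge\exp(-8be^{r_j+1}).$$
In that case the policy loses at least $1$. These loss events are disjoint, because in the $j$th of them there are exactly $j$ records by time $n$.

The function $r\mapsto8be^{r+1}-r\ln(1/\beta)$ is convex and equals $8eb$ at $r=0$. For large $k$ it is negative at $r=g-1$, because $e^g\le\ln k$ and $\ln(1/\beta)=(1+o(1))b\ln k$. It is therefore at most $8eb$ on $[0,g-1]$. Using (14),
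$$\mathbb E[X^*-\mathrm{ALG}]\ge e^{-8eb}\sum_j\Pr(E_j)\,\beta^{r_j}\ge\tfrac12e^{-8eb}\beta^g .$$
By Stirling's formula, $g\ln\beta=-k\ln(k/(eg))+O(g\ln k)$. Also $b=o(k)$. Dividing by $\mathbb EX^*\le k^{O(1)}$ gives
$$1-\Gamma_k^{\rm iid}\ge\Big(\frac{(e-o(1))\ln\ln k}k\Big)^k. \qquad\blacksquare$$
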